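# Rigid and Flexible Dual Unitarity Round-a-Face

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the set $\mathrm{DUIRF}(d)$ of dual-unitary interactions round-a-face on $d$-level spins, whose dimension beyond qubits has so far only been estimated numerically. The estimates for $4\le d\le7$ all equal $(2d-1)^2$. We prove that this number is a lower bound on the local dimension at every gate, for every $d\ge3$, and that it is attained for every odd prime $d$. The set itself is much larger. We parametrize open pieces of dimension $d^3$ for every $d$ and $5d^3/4$ for every even $d$, and obtain $\dim\mathrm{DUIRF}(d)\ge 5d^3/4-O(d^2)$ in general. For qutrits we exhibit an open piece of dimension 29 on which the tangent space has dimension 33. For qubits we find two 8-dimensional components that are missing from the accepted classification.

> Dual-unitary circuits are interacting many-body systems whose correlations can be computed exactly. Their gates solve an overdetermined system of quadratic equations, so it is not obvious how much freedom such models have. We show that face models are of very different kinds. Some are rigid apart from the phases that can be attached to the four edges of a face. Others carry a number of free parameters proportional to $d^3$. The first kind accounts for the numbers found in earlier computer experiments, which did not detect the second.

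## I. Introduction

Circuits that are unitary in both space and time are among the few solvable models of many-body quantum chaos [1,2]. Prosen [3] introduced a version in which a spin is rotated under the control of its two neighbours, the dual-unitary interaction round-a-face (IRF). He gave a 10-parameter family of qubit gates and computed tangent dimensions at random numerical solutions for $3\le d\le7$. He left open the analytic parametrization of large families for $d\ge3$, and asked whether the single value found for each $d\ge4$ is an effect of the sampling.

IRF gates were later identified as biunitary connections, or quantum crosses [4,5], so they can be built by the composition rules of Ref. [6]. There the qubit family is quoted as complete [4]. More is known about brick gates. Their tangent spaces at controlled gates were computed in Ref. [7], and many constructions are collected in Ref. [8]. Qutrit brick gates have recently been classified [9]; the largest family has 43 parameters, although the tangent count at controlled gates gives 45. We know of no rigorous result on the dimension of $\mathrm{DUIRF}(d)$ for $d\ge3$.

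In this paper we obtain such results for all $d$. Write $\dim_u$ for the local real dimension of $\mathrm{DUIRF}(d)$ at a gate $u$, and $\tau(u)$ for the tangent dimension used in Ref. [3]. Call $u$ a *smooth point of dimension $n$* if the whole set is an $n$-dimensional manifold near $u$. Let $\nu(d)$ be the number of divisors of $d$.

**Theorem.** Let $d\ge3$.

1. Every gate satisfies
$$(2d-1)^2\le\dim_u\le\tau(u)\le\tfrac12(d^4+d^3).\tag{1}$$
The last bound is attained when $d$ is a power of two.
2. For every odd prime $d$, the set has a connected component that is a torus of dimension exactly $(2d-1)^2$. For every $d$, some gate has $\tau(u)\le\nu(d)^3d^2$. Hence the smallest local dimension is $d^{2+o(1)}$.
3. For every $d$ there are smooth points of dimension $d^3$. For even $d$ there are smooth points of each dimension $d^3,d^3+2,\dots,\frac54d^3$. For odd $d\ge5$,
$$\dim\mathrm{DUIRF}(d)\ge d^3+\tfrac14(d-1)(d-5)^2.\tag{2}$$
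4. For $d=3$ there are smooth points of dimension 29 at which $\tau=33$.

In particular, the local dimension is non-constant for every $d\ge3$. Table I compares these results with the numerics.

Our tools have precedents for complex Hadamard matrices. These are the defect and its evaluation by Fourier transform [10], the isolation of prime-order Fourier matrices, due to Petrescu and extended to a criterion for commuting squares by Nicoara [11], and higher-order obstructions [12]. The gates we start from are controlled products and block sums in the spirit of Refs. [6–8,13]. The new content is the universal lower bound and the determination of the entire solution set near these gates.

## II. Dual-unitary IRF gates

### A. Blocks and dressing

Label the left, bottom, right and top spins of a face by $i,j,k,l$. In the notation of Ref. [3], $u(i,j,k,l)=(u_{ik})_j^{\,l}$. Fixing $(i,k)$ gives a $d\times d$ *time block* with rows $j$ and columns $l$. Fixing $(j,l)$ gives a *space block* with rows $i$ and columns $k$. The array $u$ belongs to $\mathrm{DUIRF}(d)$ when all $2d^2$ blocks are unitary. For any array $X\in\mathbb C^{d^4}$ we write $X_B$ for its restriction to a block $B$.

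A *dressing* is the map $u\mapsto e^{\mathrm if}u$ with real
$$f=f_1(i,j)+f_2(j,k)+f_3(k,l)+f_4(l,i).\tag{3}$$
It multiplies the rows and columns of every block by phases, so it is a symmetry of the set. The functions (3) form a space of dimension
$$1+4(d-1)+4(d-1)^2=(2d-1)^2 .$$

### B. Tangent spaces

The linearized constraints define
$$\mathcal T(u)=\{X:\ X_Bu_B^\dagger+u_BX_B^\dagger=0\ \text{for all }B\},\qquad \tau(u)=\dim_{\mathbb R}\mathcal T(u).\tag{4}$$
By the implicit function theorem, the set lies locally in a manifold of dimension $\tau(u)$. Hence $\dim_u\le\tau(u)$. Moreover, a $\tau(u)$-dimensional manifold of gates through $u$ contains all nearby gates.

Let $\sigma_{\rm t}$ act by $X_B\mapsto-u_BX_B^\dagger u_B$ on every time block, and let $\sigma_{\rm s}$ act in the same way on every space block. Both maps are antiunitary involutions, and $\mathcal T(u)$ is their common fixed space. The complex space $\{\sigma_{\rm t}X=\sigma_{\rm s}X\}$ is invariant under $\sigma_{\rm t}$ and has $\mathcal T(u)$ as a real form. Therefore
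$$\tau(u)=\dim_{\mathbb C}\{X:\sigma_{\rm t}X=\sigma_{\rm s}X\}.\tag{5}$$

This is the multiplicity of the eigenvalue 1 of the unitary $\Psi=\sigma_{\rm s}\sigma_{\rm t}$, so it is at most $\frac12(d^4+\mathrm{Re}\,\mathrm{tr}\,\Psi)$. A time block and a space block share exactly one entry. The diagonal element of $\Psi$ at an entry $x$ is thus $\overline{u(x)^2}\,u(x)^2=|u(x)|^4$. Since $\sum|u|^4\le\sum|u|^2=d^3$, we obtain the last inequality in (1).

For spins in $\mathbb Z_2^n$, let $u$ be the indicator function of $i+j+k+l=0$. Then $\Psi$ adds the sum of the four spins to each of them. This permutation is an involution with $d^3$ fixed points, so equality holds.

### C. Complete parametrization for qubits

Take spins in $\mathbb Z_2$. The numbers $|u|^2$ sum to one along each of the four axes. They therefore equal some $q$ when $i+j+k+l$ is even, and $1-q$ when it is odd.

If $q=0$ or $q=1$, every block has one nonzero entry in each row and column. All eight phases are then free. This gives two 8-dimensional tori, namely the rule 150 automaton and its complement with arbitrary phases.

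If $q=\cos^2\theta$ with $0<\theta<\pi/2$, one solution is $V_\theta(i+j,k+l)$, where $V_\theta$ is the rotation matrix. A $2\times2$ matrix $w$ with these moduli is unitary exactly when $w_{00}w_{11}\overline{w_{01}w_{10}}<0$. The ratio of any other solution to ours is therefore a phase function whose cross ratios in $(j,l)$ and in $(i,k)$ are trivial. Expand its argument in multilinear monomials of $i,j,k,l\in\{0,1\}$. Modulo $2\pi$, no monomial containing $jl$ or $ik$ occurs, so the ratio is a dressing.

Thus $\mathrm{DUIRF}(2)$ is the disjoint union of the two tori and the 10-dimensional manifold
$$e^{\mathrm if}\,V_\theta(i+j,k+l),\qquad 0<\theta<\pi/2.\tag{6}$$
To see that the tori are separate components of the variety, consider
$$\Delta=\frac{\det u_{00}\,\det u_{11}}{\det u_{01}\,\det u_{10}} .$$
It equals 1 on (6), on its closure, and on the family of Ref. [3], but it takes every unimodular value on each torus. For example, $u_{00}=\mathbb 1$, $u_{01}=u_{10}=\sigma^x$, $u_{11}=\sigma^z$ is dual unitary and has $\Delta=-1$. The gates with $\Delta\ne1$ are smooth points of dimension 8, and they are absent from the classification in Ref. [3].

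## III. The dimension of the set of dual-unitary IRF gates for $d>2$

| $d$ | Numerical $\tau$ from Ref. [3] | Lower bound (1) | Local dimensions obtained here |
|---|---|---|---|
| 2 | 10 | not applicable | 8, 10 |
| 3 | 25, 29, 33 | 25 | 25, 27, 29 |
| 4 | 49 | 49 | 64, 66, …, 80 |
| 5 | 81 | 81 | 81, 125 |
| 6 | 121 | 121 | 216, 218, …, 270 |
| 7 | 169 | 169 | 169, 343, and a value $\ge349$ |

*Table I. The last column lists values that are proved to occur. It is not claimed to be exhaustive for $d\ge3$.*

### A. A lower bound at every gate

If $u$ has zero entries, some dressings may act trivially on it. We show that further phases then become available and make up for the loss.

Let $\mathcal A$ be the space of real functions on the support of $u$ that are, on each block, the sum of a function of the row and a function of the column. For $f\in\mathcal A$ the array $e^{\mathrm if}u$ is a gate, so $\dim_u\ge\dim\mathcal A$.

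Equip the support with the probability measure $|u|^2/d^3$. By dual unitarity, any three spins are independent and uniform.

Form a bipartite graph by joining the pair $(i,j)$ to the pair $(k,l)$ whenever $u(i,j,k,l)\neq0$, and let $c$ be its number of connected components. Define $c'$ in the same way from the pairs $(j,k)$ and $(l,i)$. Exchanging $i$ and $k$ if necessary, we may assume $c\ge c'$.

On the support, the component label $s$ of the first graph is both a function of $(i,j)$ and a function of $(k,l)$. Conversely, every function with both properties depends only on $s$. The functions of $(i,j)$ and the functions of $(k,l)$ therefore span a subspace $\mathcal A_0\subset\mathcal A$ of dimension $2d^2-c$.

Let $E$ be the $(d-1)^2$-dimensional space of real $d\times d$ matrices with zero row and column sums. Let $1_s$ be the indicator of a component, and put
$$M=\mathrm{span}\{1_s\,g(j,k):g\in E\},\qquad M'=\mathrm{span}\{1_s\,g(l,i):g\in E\},$$
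where $s$ runs over all components. These spaces have three properties.

- *They lie in $\mathcal A$.* The function $1_s\,g(j,k)$ depends only on $j$ in a time block, where we use $s=s(i,j)$. It depends only on $k$ in a space block, where we use $s=s(k,l)$. The case of $M'$ is analogous.
- *They are orthogonal to $\mathcal A_0$.* For $M$, average first over $k$ when pairing with a function of $(i,j)$, and first over $j$ when pairing with a function of $(k,l)$. For $M'$, average over $l$ and $i$, respectively.
- *The dimension of $M$ is $c(d-1)^2$.* The label $s=s(k,l)$ is independent of $j$, and $k$ is independent of $(s,j)$. So every triple $(s,j,k)$ occurs in the support.

It follows that $\dim_u\ge2d^2-c+\dim(M+M')$. There are three cases.

If $c=1$, then $c'=1$. An element of $M\cap M'$ is then constant with mean zero, so $M\cap M'=0$. The bound is $2d^2-1+2(d-1)^2=(2d-1)^2$.

If $c\ge3$, then $M$ alone gives $2d^2+c(d^2-2d)\ge5d^2-6d$. This exceeds $(2d-1)^2$ for $d\ge3$.

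If $c=2$, then $M$ alone gives $(2d-1)^2-1$, and we need one element of $M'$ outside $M$. Fix $j$ and $k$. Since $d\ge3$, there are $i\ne\tilde i$ with $s(i,j)=s(\tilde i,j)=s$. Complete them to support points $(i,j,k,l)$ and $(\tilde i,j,k,\tilde l)$. Every element of $M$ takes equal values at these two points. Again because $d\ge3$, there is a $g\in E$ with $g(l,i)\ne0$ whose column $\tilde i$ vanishes. Then $1_s\,g(l,i)$ lies in $M'$ but not in $M$.

We have thus proved $\dim_u\ge(2d-1)^2$, which completes part 1 of the theorem.

### B. Rigid gates

Take spins in $\mathbb Z_d$ and put $\omega=e^{2\pi\mathrm i/d}$. For any function $\epsilon$ from $\mathbb Z_d$ to its invertible elements, define
$$u(i,j,k,l)=d^{-1/2}\,\omega^{\,jl+ik/\epsilon(j)}.\tag{7}$$
Every block is a Fourier matrix up to row phases and a permutation, so $u$ is a gate.

Write $X=uR$ entrywise. On a time block the row phases cancel, and $\sigma_{\rm t}$ becomes
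$$R(j,l)\mapsto-\frac1d\sum_{\tilde j,\tilde l}\omega^{(j-\tilde j)(\tilde l-l)}\,\overline{R(\tilde j,\tilde l)} .$$
On a space block, $\sigma_{\rm s}$ has the same form with kernel $\omega^{(i-\tilde i)(\tilde k-k)/\epsilon(j)}$. Expanding $R=\sum_{\alpha,\beta}r_{\alpha\beta}(i,j)\,\omega^{\alpha k+\beta l}$ gives
$$\begin{aligned}
\sigma_{\rm t}R&=-\sum_{\alpha,\beta}\overline{r_{\alpha\beta}(i,j-\beta)}\;\omega^{-\alpha k-\beta l},\\
\sigma_{\rm s}R&=-\sum_{\alpha,\beta}\overline{r_{\alpha\beta}(i-\alpha\epsilon(j),j)}\;\omega^{-\alpha k-\beta l}.
\end{aligned}$$
These agree exactly when each $r_{\alpha\beta}$ is invariant under the permutation
$$(i,j)\mapsto(i+\alpha\epsilon(j),\,j-\beta).$$
By (5), $\tau(u)$ is the total number of cycles of these $d^2$ permutations.

Along a cycle, $j$ runs through a coset $J$ of the subgroup $\langle\beta\rangle$. After one round, $i$ has advanced by $\alpha\,\epsilon(J)$, where $\epsilon(J)=\sum_{j\in J}\epsilon(j)$. Hence
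$$\tau(u)=\sum_{\alpha,\beta\in\mathbb Z_d}\ \sum_{J\in\mathbb Z_d/\langle\beta\rangle}\gcd\bigl(\alpha\,\epsilon(J),d\bigr).\tag{8}$$

Let $d$ be an odd prime, and choose $\epsilon(0)=-1$ and $\epsilon(j)=1$ otherwise. There are $d$ singleton cosets for $\beta=0$. For each $\beta\neq0$ there is one coset, with $\epsilon(J)=-2$. In all $2d-1$ cases $\epsilon(J)$ is invertible, and the sum over $\alpha$ equals $2d-1$. So $\tau(u)=(2d-1)^2$.

As $u$ has no zero entries, its dressings form a torus of this same dimension. By Sec. II B, the torus contains all gates near each of its points. It is therefore a connected component.

For general $d$, choose the $\epsilon(j)$ independently and uniformly among the invertible residues. Let $\varphi$ be Euler's function, so that $\gcd(n,d)=\sum\varphi(e)$, summed over the common divisors $e$ of $n$ and $d$. Conditioning on all terms but one shows that $e\mid\epsilon(J)$ with probability at most $1/\varphi(e)$. Hence $\mathbb E\gcd(\epsilon(J),d)\le\nu(d)$. The same identity gives $\sum_\alpha\gcd(\alpha,d)\le d\,\nu(d)$.

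There are $\gcd(\beta,d)$ cosets for each $\beta$, and $\gcd(ab,d)\le\gcd(a,d)\gcd(b,d)$. Equation (8) now yields $\mathbb E\,\tau(u)\le\nu(d)^3d^2$. Since $\nu(d)=d^{o(1)}$, part 2 follows.

### C. Families of cubic dimension

Let $d=mb$ with $m\ge2$. Split each spin into a coarse part in $\mathbb Z_m$ and a fine part with $b$ values. The array then consists of boxes of size $b^4$, labelled by $x\in\mathbb Z_m^4$. Write $|x|=x_1+x_2+x_3+x_4$.

Choose a gate $g_x\in\mathrm{DUIRF}(b)$ and a phase $\phi_x$ for each of the $m^3$ labels with $|x|=0$, and set
$$u|_{\text{box }x}=\begin{cases}e^{\mathrm i\phi_x}g_x,&|x|=0,\\0,&|x|\ne0.\end{cases}\tag{9}$$
Up to permutations, every block of $u$ is a direct sum of unitaries, so $u$ is a gate.

**Product property.** For any $g_x$ and almost all $\phi_x$, every gate close to (9) vanishes on the boxes with $|x|\ne0$. Near $u$, therefore,
$$\mathrm{DUIRF}(mb)=\mathrm{DUIRF}(b)^{m^3}.\tag{10}$$

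We first prove this to linear order. Let $X\in\mathcal T(u)$, and let $X_x$ be its part in a box with $|x|=c\ne0$. Denote the unit vectors of $\mathbb Z_m^4$ by $e_1,\dots,e_4$.

The equation $X=\sigma_{\rm t}X$ reads
$$X_x=e^{\mathrm i(\phi_{x-ce_2}+\phi_{x-ce_4})}A(X_y),\qquad y=x-ce_2-ce_4 .$$
Here $|y|=-c$, so $X=\sigma_{\rm s}X$ gives
$$X_y=e^{\mathrm i(\phi_{x'-ce_3}+\phi_{x'-ce_1})}A'(X_{x'}),\qquad x'=x+cw,\quad w=(1,-1,1,-1).$$
The maps $A$ and $A'$ are antiunitary and do not depend on $\phi$.

Since $|x'|=c$, we can iterate around the coset $O=x+\langle cw\rangle$. We obtain $X_x=e^{\mathrm i\Phi}WX_x$, where $W$ is a unitary independent of $\phi$ and
$$\Phi=\sum_{z\in O}\bigl(\phi_{z-ce_2}+\phi_{z-ce_4}-\phi_{z-ce_1}-\phi_{z-ce_3}\bigr).$$

The four cosets $O-ce_a$ are disjoint. Indeed, for $a\neq a'$ the vector $c(e_a-e_{a'})$ is nonzero and has a zero coordinate, whereas no nonzero multiple of $cw$ has one. So $\Phi$ is a nonconstant linear function of the phases. Outside finitely many hypersurfaces, $e^{-\mathrm i\Phi}$ is not an eigenvalue of $W$, and $X_x=0$.

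For such phases, the map $L(X)=(X_Bu_B^\dagger+u_BX_B^\dagger)_B$ is injective on arrays supported where $|x|\ne0$.

Now let $v+X$ be a gate near $u$, with $v$ supported where $|x|=0$ and $X$ supported elsewhere. With respect to the coarse row label, $v_Bv_B^\dagger$ is block diagonal, while $X_Bv_B^\dagger$ has zero diagonal blocks. Unitarity therefore equates $X_Bv_B^\dagger+v_BX_B^\dagger$ with minus the off-diagonal part of $X_BX_B^\dagger$. It follows that
$$\|L(X)\|\le\text{const}\cdot\|X\|\,\bigl(\|X\|+\|v-u\|\bigr).$$
Close to $u$, injectivity forces $X=0$. Each box of $v$ with $|x|=0$ is then a gate, which proves (10).

For $b=1$ we have $\mathrm{DUIRF}(1)=\mathrm U(1)$, and (10) gives smooth points of dimension $d^3$. For $b=2$, take $n$ of the boxes from the family (6), and take the others to be gates with $\Delta\ne1$. Both choices are preserved by overall phases. We obtain smooth points of dimension
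$$10n+8(m^3-n)=d^3+2n,\qquad 0\le n\le d^3/8 .$$
In both cases (9) is an explicit parametrization of an open subset of $\mathrm{DUIRF}(d)$.

**Odd dimensions.** Let $d=2m+1$ with $m\ge2$. Build a Latin square of order $2m$ from $2\times2$ subsquares indexed by $(a,a')\in\mathbb Z_m^2$, where subsquare $(a,a')$ uses the symbol pair numbered $a+a'$.

Mark the upper left cell of each subsquare $(a,a)$ and the lower right cell of each subsquare $(a,a+1)$. Every row and every column has one mark. Every symbol pair occurs in exactly two marked subsquares, and we fill these so that their marked cells carry different symbols. The marks then form a transversal.

Apply the standard prolongation: add a row and a column, copy each marked symbol into both, and write a new symbol in the marked cells and in the new corner. The result is a Latin square $\Lambda$ of order $d$ with $m-2$ intact subsquares for each symbol pair.

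The set $\{\Lambda(i,j)=\Lambda(k,l)\}$ meets every axis-parallel line once, so it supports gates with $d^3$ free phases. Choose an intact subsquare for $(i,j)$ and one with the same symbol pair for $(k,l)$. Together they span a $2^4$ box, in which the set again meets every axis-parallel line once. Replacing the eight phases in this box by any gate (6) keeps every block a direct sum of unitaries, and gains two parameters. There are $m(m-2)^2$ such boxes, and they are disjoint. This proves (2) and completes part 3.

**Optimality among sparse gates.** The coefficient $5/4$ cannot be improved by gates with at most two nonzero entries in each row and column of each block.

Such blocks are direct sums of phases and full $2\times2$ unitaries. Fix the support, and group the entries of modulus less than one into clusters connected through these $2\times2$ pieces. A cluster with $N$ entries has $N/2$ pieces and weight $\sum|u|^2=N/2$. It has $N\ge16$, because every entry has a partner along each of the four axes.

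The moduli in a cluster depend on at most one parameter. Its phases obey $N/2$ linear conditions, one for each piece. Every entry occurs in exactly two conditions and the cluster is connected, so there is at most one relation among them. The cluster therefore has at most $N/2+2\le\frac54\cdot\frac N2$ parameters. An entry of modulus one has weight one and one parameter. The total weight is $d^3$, so these gates form a set of dimension at most $5d^3/4$.

### D. Qutrits: 29 parameters and 33 tangent directions

The qubit family (6) has the qutrit analogue
$$u=e^{\mathrm if}\,V(i+j,k+l),\qquad V\in\mathrm U(3),\tag{11}$$
with spins in $\mathbb Z_3$. To compute its tangent space we may set $f=0$. Use $a=i+j$ and $b=k+l$ as row and column labels in all blocks, and expand
$$X=\mathrm i\sum_{\alpha,\beta}\omega^{\alpha i+\beta k}\,(H_{\alpha\beta}V)_{ab}.$$
Put $D=\mathrm{diag}(1,\omega,\omega^2)$, $P=D^\alpha$ and $Q=VD^\beta V^\dagger$. Then $X_B=\mathrm iH_Bu_B$, where
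$$H_B=\sum_{\alpha,\beta}\omega^{\alpha i+\beta k}H_{\alpha\beta}\quad\text{(time)},\qquad
H_B=\sum_{\alpha,\beta}\omega^{-\alpha j-\beta l}\,PH_{\alpha\beta}Q\quad\text{(space)}.\tag{12}$$

All $H_B$ are Hermitian exactly when $H_{-\alpha,-\beta}=H_{\alpha\beta}^\dagger$ and $PH_{\alpha\beta}Q=QH_{\alpha\beta}P$. The second condition says that $H_{\alpha\beta}P$ commutes with $P^{-1}Q$.

For $(\alpha,\beta)\ne(0,0)$, the matrix $P^{-1}Q$ has simple spectrum when $V$ is the Fourier matrix, and hence for generic $V$. Then
$$H_{\alpha\beta}\in\mathrm{span}\{P^{-1},\,Q^{-1},\,P^{-1}QP^{-1}\},$$
and $\tau=9+8\cdot3=33$.

Variations of $V$, $f_1$ and $f_3$ produce all modes with $\alpha\beta=0$, which span 21 directions. In the four remaining modes, $f_2$ produces $P^{-1}$ and $f_4$ produces $Q^{-1}$. The parametrization (11) thus has locally constant rank 29 and traces out a manifold $F$ near $u$. A complement $N$ of its tangent space in $\mathcal T(u)$ is
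$$H_{\alpha\beta}=z_{\alpha\beta}\,P^{-1}QP^{-1},\qquad \alpha,\beta=\pm1,\qquad z_{-\alpha,-\beta}=\overline{z_{\alpha\beta}} .$$

We now show that these four directions are obstructed. Suppose that $v$ and $v+tX$ are gates, with real $t\ne0$. Then
$$X_Bv_B^\dagger+v_BX_B^\dagger=-t\,X_BX_B^\dagger.\tag{13}$$
Take $Y\in\mathcal T(v)$ and write $Y_B=\mathrm iK_Bv_B$ with $K_B$ Hermitian. Multiply (13) by $K_B$ and take the trace. Summed over either family of blocks, the left side gives the same number, $2\,\mathrm{Re}\langle-\mathrm iY,X\rangle$. Hence
$$\sum_{\rm time}\mathrm{tr}(K_BX_BX_B^\dagger)=\sum_{\rm space}\mathrm{tr}(K_BX_BX_B^\dagger).\tag{14}$$

Assume that gates outside $F$ converge to $u$. Write them as $v_n+t_nX_n$, where $v_n\in F$, $t_n\to0$, and $X_n$ is a unit vector in a fixed complement of the tangent space of $F$ that contains $N$. By (13), a subsequence of the $X_n$ converges to some nonzero $X\in N$.

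Since $\tau=33$ on $F$ near $u$, every $Y\in\mathcal T(u)$ is a limit of vectors in $\mathcal T(v_n)$. So (14) holds in the limit. It states that $X$ is a critical point of the cubic form
$$C(X)=\sum_{\rm time}\mathrm{tr}\,H_B^3-\sum_{\rm space}\mathrm{tr}\,H_B^3 .$$

On $N$, only triples of equal modes contribute to $C$, because three signs add to zero modulo 3 only when they coincide. Using $P^3=Q^3=\mathbb 1$, we have
$$\mathrm{tr}\,(P^{-1}QP^{-1})^3=\mathrm{tr}\,(PQ)^3,\qquad \mathrm{tr}\,(QP^{-1}Q)^3=\overline{\mathrm{tr}\,(PQ)^3}.$$
Substituting into (12) gives
$$C=-36\sum_{\beta=\pm1}I_\beta\,\mathrm{Im}\,z_{1\beta}^3,\qquad I_\beta=\mathrm{Im}\,\mathrm{tr}\,(DVD^\beta V^\dagger)^3 .$$
If both $I_\beta$ are nonzero, the only critical point is $z=0$, a contradiction.

It remains to check that $I_\beta\ne0$ for generic $V$. A matrix in $\mathrm{SU}(3)$ with trace $\zeta$ has a cube with trace $\zeta^3-3|\zeta|^2+3$. Hence $I_\beta=\mathrm{Im}\,\zeta^3$, with $\zeta=\sum_{a,b}\omega^{a+\beta b}|V_{ab}|^2$. Any small complex $\zeta$ is realized by
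$$|V_{ab}|^2=\tfrac13+\tfrac29\,\mathrm{Re}\bigl(\zeta\,\omega^{-a-\beta b}\bigr).$$
Such a unitary exists: the triangle inequalities allow the first two rows to be made orthogonal, and the third row completes the basis. So neither analytic function $I_\beta$ vanishes identically on $\mathrm U(3)$.

For generic $V$, the family (11) therefore contains all nearby gates. This proves part 4.

## IV. Discussion

The numerical values 49, 81, 121 and 169 of Ref. [3] coincide with the lower bound (1). They describe gates that admit no deformation except dressing. They do not give the dimension of $\mathrm{DUIRF}(d)$, which is strictly larger for every $d\ge3$ and exceeds $(2d-1)^2$ by a factor of at least $5d/16-O(1)$. The uniqueness of the sampled value for $d\ge4$ is thus an effect of the sampling, as Ref. [3] suspected.

For qutrits, Sec. III D shows that a tangent dimension of 33 can occur on an open set with only 29 parameters. This is the face counterpart of the gap between 45 and 43 found for brick gates [9].

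Three questions remain open. We have not shown analytically that the lower bound in (1) is attained for composite $d$. We have not classified all qutrit gates. Finally, our bounds on the largest dimension, roughly $5d^3/4$ and $d^4/2$, do not match. The upper bound is optimal for tangent spaces when $d$ is a power of two, so closing this gap requires going beyond linear order.

**Conjecture.** The smallest local dimension of $\mathrm{DUIRF}(d)$ equals $(2d-1)^2$ for every $d\ge3$, and the largest is $O(d^3)$.

## References

[1] B. Bertini, P. Kos, and T. Prosen, Phys. Rev. Lett. **123**, 210601 (2019).

[2] B. Bertini, P. W. Claeys, and T. Prosen, Rev. Mod. Phys. **98**, 025001 (2026).

[3] T. Prosen, "Many-body quantum chaos and dual-unitarity round-a-face," Chaos **31**, 093101 (2021); arXiv:2105.08022.

[4] P. W. Claeys, A. Lamacraft, and J. Vicary, J. Phys. A **57**, 335301 (2024).

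[5] M. A. Rampp, S. A. Rather, and P. W. Claeys, SciPost Phys. **18**, 182 (2025).

[6] D. J. Reutter and J. Vicary, "Biunitary constructions in quantum information," Higher Structures **3**, 109 (2019).

[7] J. Deschamps, I. Nechita, and C. Pellegrini, J. Phys. A **49**, 335301 (2016).

[8] M. Borsi and B. Pozsgay, Phys. Rev. B **106**, 014302 (2022).

[9] M. Cárdenes Wuttig, J. Sous, and G. M. Sommers, "All gates in the two-qutrit dual-unitary hierarchy," arXiv:2612.13676 (2026).

[10] W. Tadej and K. Życzkowski, "Defect of a unitary matrix," Linear Algebra Appl. **429**, 447 (2008).

[11] R. Nicoara, "A finiteness result for commuting squares of matrix algebras," J. Operator Theory **55**, 295 (2006).

[12] N. Barros e Sá and I. Bengtsson, "Families of complex Hadamard matrices," Linear Algebra Appl. **438**, 2929 (2013).

[13] P. Diţă, "Some results on the parametrization of complex Hadamard matrices," J. Phys. A **37**, 5355 (2004).
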